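\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}
\title[Brascamp--Lieb inequalities on the Heisenberg group]
{A short proof of the Brascamp--Lieb inequalities on the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short entropy proof of the theorem of Huang and Stovall on
Brascamp--Lieb inequalities in the Heisenberg group. It assumes neither the
Euclidean Brascamp--Lieb theorem nor any estimate for the Radon transform.
A variant of the argument shows that the necessary conditions of Huang and
Stovall are always sufficient.
\end{abstract}

\maketitle

\section{Introduction}

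Huang and Stovall \cite{HS} recently extended the Heisenberg Loomis--Whitney
inequality of \cite{FOP,FP} to a family of inequalities modeled on those of
Brascamp and Lieb. This note gives a simpler, self-contained proof of their
main theorem.

To state it, we equip $\HH^n=\R^n\times\R^n\times\R$ with Lebesgue measure and
fix subspaces $V_1,\dots,V_m\le\R^n$. Let $K_j:=V_j^\perp$, and let $L_j$ and
$\widehat L_j$ be the orthogonal projections onto $V_j$ and $K_j$. The
associated vertical projections are
\begin{align*}
\pi_j(x,y,t)&:=(L_jx,\,y,\,t+\tfrac12\widehat L_jx\cdot\widehat L_jy),\\
\pi_{j+m}(x,y,t)&:=(x,\,L_jy,\,t-\tfrac12\widehat L_jx\cdot\widehat L_jy),
\qquad 1\le j\le m.
\end{align*}
Given $p_1,\dots,p_{2m}\in[1,\infty]$, the question is whether
\begin{equation}\label{E:main}
\int_{\HH^n}\prod_{j=1}^{2m}f_j\circ\pi_j\lesssim\prod_{j=1}^{2m}\|f_j\|_{p_j}
\qquad\text{for all continuous }f_j\ge0.
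\end{equation}

\begin{theorem}[{\cite[Theorem 1.2]{HS}}]\label{T:main}
Inequality \eqref{E:main} holds provided that, for every $V\le\R^n$,
\begin{gather}
\tag{A}\label{A}
n+1=\sum_{j=1}^m\Big(\frac{\dim V_j+1}{p_j}+\frac{n+1}{p_{j+m}}\Big)
=\sum_{j=1}^m\Big(\frac{n+1}{p_j}+\frac{\dim V_j+1}{p_{j+m}}\Big),\\
\tag{B1}\label{B1}
\dim V+1\le\sum_{j=1}^m\Big(\frac{\dim L_jV+1}{p_j}+\frac{\dim V+1}{p_{j+m}}\Big),\\
\tag{B2}\label{B2}
\dim V+1\le\sum_{j=1}^m\Big(\frac{\dim V+1}{p_j}+\frac{\dim L_jV+1}{p_{j+m}}\Big),\\
\tag{C}\label{C}
\sum_{j=1}^m(\dim V-\dim L_jV)\Big(\frac1{p_j}-\frac1{p_{j+m}}\Big)=0.
\end{gather}
\end{theorem}

The idea is to attach to a random point of $\HH^n$ one real-valued function $F$
on the subspaces of $\R^n$, in terms of which \eqref{E:main} becomes a linear
inequality. This function is supermodular, and the Heisenberg structure enters
only through an upper bound on $F(W)/\dim W$. The rest is linear algebra.

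The same method answers the question, raised in \cite{HS}, of finding the exact
range of exponents.

\begin{theorem}\label{T:sharp}
Inequality \eqref{E:main} holds if and only if \eqref{A} holds and, for all
$V\le\R^n$ and $W\le V^\perp$,
\begin{equation}\tag{C1}\label{C1}
\begin{split}
\dim W^\perp-\dim V\ge\sum_{j=1}^m\Big(&\frac{\dim W^\perp-\dim L_jV}{p_j}\\
&+\frac{\dim V_j-\dim L_jW-\dim V}{p_{j+m}}\Big).
\end{split}
\end{equation}
\end{theorem}

Here necessity is due to Huang and Stovall \cite[Theorem 1.1]{HS}, and we prove
sufficiency.

\subsection*{Prior results}
The proof in \cite{HS} adapts the induction of Bennett--Carbery--Christ--Tao
\cite{BCCTlong,BCCTshort}, in which one passes to a vertex of the polytope of
exponents and splits along a critical subspace. It uses multilinear
interpolation, a case analysis of the vertices, a second induction on $m$, and
an enlarged class of forms that is stable under slicing. It also quotes the
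Euclidean Brascamp--Lieb theorem and the endpoint bound for the Radon transform
\cite{Calderon,OS}. We keep the scheme of \cite{BCCTshort}, but apply it to $F$
rather than to the form. The induction then takes a few lines
(Lemma~\ref{L:induction}). Of the ingredients just listed only the Radon bound
remains, and we prove it.

The passage between integral and entropy inequalities is that of
Carlen--Cordero-Erausquin \cite{CC}. Zhang \cite{Zhang} and Mao--Zhang \cite{MZ}
applied it to Loomis--Whitney inequalities on Heisenberg and related groups. In
particular, they applied a lower-dimensional inequality to conditional laws, as
we do in Lemma~\ref{L:slope}. For linear maps, entropy versions of the induction
on critical subspaces appear in \cite{AJN,BCDZ}.

When the $V_j$ are coordinate subspaces, the exact range of exponents was found
by Huang \cite{Huang}, by means of refinements, inflation maps and an analysis
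of quasiextremals. That paper also uses the coordinates $t\pm\frac12x\cdot y$,
and applies Euclidean inequalities on the fibers of auxiliary projections.

\subsection*{Outline}
Section~\ref{S:example} treats the Radon transform, and
Section~\ref{S:sufficiency} proves Theorem~\ref{T:main}.
Section~\ref{S:sharpness}, which is not needed for Theorem~\ref{T:main}, proves
Theorem~\ref{T:sharp}.

\subsection*{Notation}
We write $V\le E$ when $V$ is a subspace of $E$, and $x_V$ for the orthogonal
projection of $x$ onto $V$. Constants implicit in $\lesssim$ and $O(1)$ may
depend on all subspaces and exponents under discussion, but never on the
functions $f_j$ or on the random point $Z$ introduced below.

\section{An example}\label{S:example}

When $m=1$ and $V_1=0$, Theorem~\ref{T:main} is the following classical bound
\cite{Calderon,OS}. The expansion of an integer power and the change of
variables in the proof go back to Drury \cite{Drury} and Christ \cite{Christ}.
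We combine them with a choice of weights in the manner of Schur's test.

\begin{lemma}\label{L:radon}
Let $k\ge1$ and $q=\frac{k+2}{k+1}$. For measurable $f,g\ge0$ on $\R^k\times\R$,
\[
\int_{\R^{2k+1}} f(x,s-x\cdot y)\,g(y,s)\,dx\,dy\,ds\lesssim\|f\|_q\|g\|_q.
\]
\end{lemma}

\begin{proof}
The exponent dual to $q$ is $k+2$. Writing $s_i:=s-x_i\cdot y$, we must
therefore show that
\[
I:=\int\prod_{i=0}^{k+1}f(x_i,s_i)\,dx_0\cdots dx_{k+1}\,dy\,ds
\lesssim\|f\|_q^{k+2}.
\]
Let $D_j$ be $k!$ times the volume of the simplex with vertices $x_i$, $i\ne j$,
and put
\[
G_j:=\prod_{i\ne j}f(x_i,s_i)^q\,(D_j/D_i)^{1/q},\qquad 0\le j\le k+1.
\]
The integrand of $I$ is almost everywhere the geometric mean of the $G_j$, so
$I\le\int G_{k+1}$ by H\"older's inequality and symmetry. For fixed
$x_0,\dots,x_k$, write $x_{k+1}=\sum_{i=0}^k\lambda_ix_i$ with
$\sum_{i=0}^k\lambda_i=1$. Then $D_i=|\lambda_i|D_{k+1}$, while
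\[
dx_{k+1}=D_{k+1}\,d\lambda_1\cdots d\lambda_k,\qquad
dy\,ds=D_{k+1}^{-1}\,ds_0\cdots ds_k.
\]
The Jacobians cancel, leaving
\[
\int G_{k+1}=\|f\|_q^{k+2}\int_{\R^k}\prod_{i=0}^k|\lambda_i|^{-1/q}\,
d\lambda_1\cdots d\lambda_k.
\]
By symmetry, it suffices to bound the last integral over the region where
$|\lambda_0|=\max_i|\lambda_i|$. There $|\lambda_0|\gtrsim1+|\lambda_i|$ for all
$i$, so the integrand is
$\lesssim\prod_{i=1}^k|\lambda_i|^{-1/q}(1+|\lambda_i|)^{-1/(kq)}$. This is
integrable because $1<q<1+\frac1k$.
\end{proof}

\section{Sufficiency}\label{S:sufficiency}

Put $c_j:=1/p_j$, $d_j:=1/p_{j+m}$, $\sigma:=\sum_{j=1}^m(c_j+d_j)-1$, and
\begin{equation}\label{E:phi}
\phi(V):=\sum_jc_j\dim(V\cap K_j)-\sigma\dim V.
\end{equation}
Define $\psi$ in the same way with $d_j$ in place of $c_j$. Since
$\dim L_jV=\dim V-\dim(V\cap K_j)$, conditions \eqref{A}, \eqref{B1} and
\eqref{C} read, respectively,
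\begin{equation}\label{E:hyp}
\phi(\R^n)=\psi(\R^n)=\sigma,\qquad\phi\le\sigma,\qquad\phi=\psi.
\end{equation}
In particular, $\sigma\ge\phi(0)=0$.

We use only the basic properties of entropy \cite[Chapter 8]{CT}. A random
vector $A$ with density $\rho$ has entropy $h(A):=-\int\rho\log\rho$, taken to
be $0$ in dimension zero. Entropy is unchanged by a volume-preserving change of
variables, and changes by a constant under a fixed linear isomorphism. The
conditional entropy $h(A\mid B):=h(A,B)-h(B)$ is the average entropy of the
conditional laws of $A$, and it can only increase if we condition on less.
Finally, for locally bounded measurable $g\ge0$, Jensen's inequality gives
\begin{equation}\label{E:gibbs}
h(A)+\EE\log g(A)\le\log\int g.
\end{equation}

Let $Z=(X,Y,T)$ be a random point of $\HH^n$ with a bounded, compactly supported
density. All the random vectors below, and almost all of their conditional laws,
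then have such densities as well, so their entropies are finite. Set
\[
S:=T+\tfrac12X\cdot Y,\qquad S':=T-\tfrac12X\cdot Y,
\]
and, for $V\le\R^n$,
\[
a(V):=h(X_V\mid X_{V^\perp},Y,S),\qquad b(V):=h(Y_V\mid Y_{V^\perp},X,S').
\]
We will prove the following entropy form of the theorem.

\begin{prop}\label{P:entropy}
If \eqref{E:hyp} holds, then
\begin{equation}\label{E:entropy}
\sum_{j=1}^m\big(c_j\,a(K_j)+d_j\,b(K_j)\big)\le\sigma h(Z)+O(1).
\end{equation}
\end{prop}

\begin{proof}[Proof that \eqref{E:entropy} implies \eqref{E:main}]
Since $\pi_jZ=(L_jX,Y,S-\frac12L_jX\cdot L_jY)$, we have
$h(\pi_jZ)=h(L_jX,Y,S)=h(Z)-a(K_j)$. Likewise $h(\pi_{j+m}Z)=h(Z)-b(K_j)$. So
\eqref{E:entropy} says that $h(Z)\le\sum_{j=1}^{2m}h(\pi_jZ)/p_j+O(1)$.

Let $Q$ be a ball with $M:=\int_Q\prod_jf_j\circ\pi_j>0$, and give $Z$ the
density $M^{-1}\chi_Q\prod_jf_j\circ\pi_j$. Then
\begin{align*}
\log M&=h(Z)+\sum_{j=1}^{2m}\EE\log f_j(\pi_jZ)\\
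&\le\sum_{j=1}^{2m}\Big(\frac{h(\pi_jZ)}{p_j}+\EE\log f_j(\pi_jZ)\Big)+O(1).
\end{align*}
The $j$th summand is at most $\log\|f_j\|_{p_j}$, by \eqref{E:gibbs} with
$g=f_j^{p_j}$, or trivially if $p_j=\infty$. Now let $Q$ increase to $\HH^n$.
\end{proof}

To prove the proposition, we set
\[
F:=a+b,\qquad\mu:=h(Z)-F(\R^n).
\]
We call a function $G$ on the subspaces of a vector space, depending also on
$Z$, \emph{supermodular} if $G(0)=0$ and, for all $V$ and $W$,
\[
G(V)+G(W)\le G(V\cap W)+G(V+W)+O(1).
\]

\begin{lemma}\label{L:super}
The functions $a$, $b$ and $F$ are supermodular.
\end{lemma}

\begin{proof}
Let $N:=(V+W)^\perp$, and decompose orthogonally $V^\perp=N\oplus N_1$ and
$W^\perp=N\oplus N_2$. Then $(V\cap W)^\perp$ is the direct sum of $N,N_1,N_2$,
so $(X_N,X_{N_1},X_{N_2})$ is the image of $X_{(V\cap W)^\perp}$ under a fixed
linear isomorphism. Since $a(U)=a(\R^n)-h(X_{U^\perp}\mid Y,S)$ for every $U$,
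\begin{align*}
a(W)-a(V\cap W)&=h(X_{N_1}\mid X_N,X_{N_2},Y,S)+O(1)\\
&\le h(X_{N_1}\mid X_N,Y,S)+O(1)=a(V+W)-a(V)+O(1).
\end{align*}
The same argument applies to $b$.
\end{proof}

\begin{lemma}\label{L:slope}
For every $W\le\R^n$, we have $F(W)\le\mu\dim W+O(1)$.
\end{lemma}

\begin{proof}
First let $W=\R^n$. Let $\rho$ and $\rho'$ be the densities of $(Y,S)$ and
$(X,S')$, and let $q=\frac{n+2}{n+1}$. Apply \eqref{E:gibbs} to $(X,Y,S)$ with
$g=\rho(y,s)^{1/q}\rho'(x,s-x\cdot y)^{1/q}$. Lemma~\ref{L:radon} gives
$\int g\lesssim1$, so
\[
q\,h(Z)\le h(Y,S)+h(X,S')+O(1)=2h(Z)-F(\R^n)+O(1).
\]
This rearranges to $F(\R^n)\le n\mu+O(1)$.

Now let $0<k:=\dim W<n$ and $\omega:=(X_{W^\perp},Y_{W^\perp})$. Given $\omega$,
the variables $S,S'$ differ from $T\pm\frac12X_W\cdot Y_W$ by constants. Apply
the first case in $\HH^k$ to the conditional law of $(X_W,Y_W,T)$, and average
over $\omega$:
\[
F(W)\le k\big[h(Z)-h(\omega)-F(W)\big]+O(1).
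\]
The bracket is at most $\mu$, because
\begin{align*}
F(\R^n)-F(W)&=h(X_{W^\perp}\mid Y,S)+h(Y_{W^\perp}\mid X,S')\\
&\le h(X_{W^\perp}\mid Y_{W^\perp})+h(Y_{W^\perp})=h(\omega).\qedhere
\end{align*}
\end{proof}

The last lemma is pure linear algebra. In it, $F$ and $\mu$ are abstract, and
$\sigma$ is a parameter unrelated to the $c_j$.

\begin{lemma}\label{L:induction}
Let $K_1,\dots,K_m$ be subspaces of a finite-dimensional space $E$, and let
$c_j,\sigma\ge0$. Suppose that the function \eqref{E:phi} satisfies
$\phi(V)\le\phi(E)=:\tau$ for all $V\le E$. Let $F$ be supermodular on $E$, and,
if $\tau>0$, suppose that $F(W)\le\mu\dim W+O(1)$ for all $W\le E$. Then
\[
\sum_jc_jF(K_j)\le\sigma F(E)+\tau\mu+O(1).
\]
\end{lemma}

\begin{proof}
Note that $\tau\ge\phi(0)=0$. We induct on $\dim E$, and discard those $K_j$
that are zero. For fixed $\sigma$ and $\tau$, the admissible vectors $c=(c_j)$
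form a compact polytope, since only finitely many of the constraints
$\phi(V)\le\tau$ are distinct. The conclusion is linear in $c$, so we may assume
that $c$ is a vertex.

Suppose that $\phi(V)=\tau$ for some $V\ne0,E$. On $E/V$ consider the subspaces
$\bar K_j:=(K_j+V)/V$ and the supermodular function $\bar F(U/V):=F(U)-F(V)$.
Then
\begin{equation}\label{E:split}
F(K_j)\le F(K_j\cap V)+\bar F(\bar K_j)+O(1).
\end{equation}
For the subspaces $K_j\cap V$ of $V$, the function \eqref{E:phi} is the
restriction of $\phi$. For the subspaces $\bar K_j$ of $E/V$, it is
$U/V\mapsto\phi(U)-\phi(V)$, because
$(U/V)\cap\bar K_j\cong(U\cap K_j)/(V\cap K_j)$. So the inductive hypothesis
applies on $V$ with the same $\tau$, and on $E/V$ with $0$ in place of $\tau$.
By \eqref{E:split},
\[
\sum_jc_jF(K_j)\le\sigma F(V)+\tau\mu+\sigma\big(F(E)-F(V)\big)+O(1),
\]
as required.

If there is no such $V$, then at most one $c_j$ is positive. Otherwise we could
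perturb two of them in both directions while fixing $\sum_jc_j\dim K_j$, and $c$
would not be a vertex. If $c=0$, then $0\le\tau=-\sigma\dim E$, and all terms
vanish. If $c_j>0$, then $\tau\ge\phi(K_j)=\tau+\sigma\dim(E/K_j)$, so
$\sigma=0$ or $K_j=E$. Either way,
\[
c_jF(K_j)=\sigma F(E)+\frac{\tau}{\dim K_j}F(K_j)
\le\sigma F(E)+\tau\mu+O(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:entropy}]
We claim that $e_K:=\sum_{j:K_j=K}(c_j-d_j)$ vanishes for every subspace
$K\ne0$. If not, take $K$ maximal with $e_K\ne0$. As $K$ is not a finite union
of proper subspaces, some line $V\le K$ lies in no other $K'$ with $e_{K'}\ne0$.
Then $e_K=\phi(V)-\psi(V)=0$, a contradiction.

The left side of \eqref{E:entropy} therefore equals $\sum_jc_jF(K_j)$. By
\eqref{E:hyp} and Lemmas~\ref{L:super} and~\ref{L:slope}, we may apply
Lemma~\ref{L:induction} with $E=\R^n$ and $\tau=\sigma$. This gives
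\[
\sum_jc_jF(K_j)\le\sigma F(\R^n)+\sigma\mu+O(1)=\sigma h(Z)+O(1).\qedhere
\]
\end{proof}

The proof of Theorem~\ref{T:main} is now complete.

\section{Sharpness}\label{S:sharpness}

We prove the sufficiency part of Theorem~\ref{T:sharp} by repeating the
argument with $a$ and $b$ kept apart. In the notation \eqref{E:phi}, conditions
\eqref{A} and \eqref{C1} become
\begin{equation}\label{E:hyp2}
\phi(\R^n)=\psi(\R^n)=\sigma,\qquad
\phi(V)+\psi(W)\le\sigma\quad\text{whenever }V\perp W.
\end{equation}
It is enough to deduce \eqref{E:entropy}. Taking $V=W=0$ shows that
$\sigma\ge0$. If $\sigma=0$, then $c_j\dim K_j=d_j\dim K_j=0$ for all $j$, and
\eqref{E:entropy} is trivial. So we assume that $\sigma>0$.

\begin{lemma}\label{L:slope2}
If the dot product has rank $r$ on $V\times W$, then
\begin{equation}\label{E:slope2}
a(V)-a(V\cap W^\perp)+b(W)-b(W\cap V^\perp)\le r\mu+O(1).
\end{equation}
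\end{lemma}

\begin{proof}
We may assume that $r\ge1$. Write $X=X_0+X_1+X_2$, where
$X_0:=X_{V\cap W^\perp}$ and $X_2:=X_{V^\perp}$. Likewise write
$Y=Y_0+Y_1+Y_2$, where $Y_0:=Y_{W\cap V^\perp}$ and $Y_2:=Y_{W^\perp}$. Put
\[
\omega:=(X_2,Y_2),\qquad R:=S-X_2\cdot(Y_0+Y_1),\qquad R':=S'+X\cdot Y_2,
\]
so that $R-R'=X_1\cdot Y_1$. Conditioning on less, we find
\begin{align*}
a(V)-a(V\cap W^\perp)&=h(X_1\mid X_2,Y,S)\le h(X_1\mid Y_1,R,\omega)=:\alpha,\\
b(W)-b(W\cap V^\perp)&=h(Y_1\mid Y_2,X,S')\le h(Y_1\mid X_1,R',\omega)=:\beta.
\end{align*}
The vectors $X_1$ and $Y_1$ lie in two $r$-dimensional spaces that the dot
product pairs nondegenerately. In dual bases, $(X_1,Y_1,\frac12(R+R'))$ is a
random point of $\HH^r$. The first case of Lemma~\ref{L:slope}, applied
conditionally on $\omega$, gives
\[
\alpha+\beta\le r\big[h(Y_1,R\mid\omega)-\beta\big]+O(1).
\]
The bracket is at most $\mu=h(Y,S)-h(Y\mid X,S')$, because
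\begin{align*}
h(Y,S)&\ge h(Y_2)+h(Y_0,Y_1,S\mid\omega)\\
&=h(Y_2)+h(Y_1,R\mid\omega)+h(Y_0\mid Y_1,R,\omega),\\
h(Y\mid X,S')&=h(Y_2\mid X,S')+h(Y_1\mid Y_2,X,S')+h(Y_0\mid Y_1,Y_2,X,S')\\
&\le h(Y_2)+\beta+h(Y_0\mid Y_1,R,\omega).
\end{align*}
In the last step we used that $R=R'+X_1\cdot Y_1$ is a function of
$(Y_1,Y_2,X,S')$.
\end{proof}

The next lemma is again abstract. In it, $E$ and $E'$ are finite-dimensional
spaces, and rank and orthogonality refer to a given, possibly degenerate,
bilinear form on $E\times E'$.

\begin{lemma}\label{L:induction2}
Let $\sigma>0$. Define $\phi$ as in \eqref{E:phi} from weights $c_j\ge0$ and
subspaces $K_j\le E$, and $\psi$ from weights $d_j\ge0$ and subspaces
$K_j'\le E'$. Suppose that $\phi(E)=\psi(E')=\tau$, and that
$\phi(V)+\psi(W)\le\tau$ whenever $V\perp W$. Let $a$ and $b$ be supermodular on
$E$ and $E'$, respectively, and satisfy \eqref{E:slope2} for all $V\le E$ and
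$W\le E'$. Then
\[
\sum_j\big(c_j\,a(K_j)+d_j\,b(K_j')\big)\le\sigma a(E)+\sigma b(E')+\tau\mu+O(1).
\]
\end{lemma}

\begin{proof}
We induct on $\dim E+\dim E'$. As before, $\tau\ge0$, and we may assume that the
$K_j$ and $K_j'$ are nonzero and that $(c,d)$ is a vertex of the polytope of
admissible weights for fixed $\sigma,\tau$.

Suppose that $\phi(V)+\psi(W)=\tau$ for some pair $V\perp W$ other than $(E,0)$
and $(0,E')$. The form descends to $V\times(E'/W)$ and to $(E/V)\times W$, both
of which have smaller total dimension. Transfer the data to these subspaces and
quotients as in Lemma~\ref{L:induction}. Supermodularity and \eqref{E:slope2}
are inherited. The conditions on $\phi$ and $\psi$ hold on the first pair with
$\tau$ replaced by $\phi(V)=\tau-\psi(W)$, and on the second with $\tau$
replaced by $\psi(W)=\tau-\phi(V)$. Adding the two inductive estimates and using
\eqref{E:split} for $a$ and for $b$ gives the conclusion.

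If there is no such pair, the perturbation argument shows that at most one $c_j$
and at most one $d_j$ are positive. Testing the hypothesis on $(K_j,0)$ and
$(0,K_j')$ shows that the corresponding subspaces are $E$ and $E'$. Thus, with
$\gamma:=\sum_jc_j-\sigma$ and $\delta:=\sum_jd_j-\sigma$, we have
$\phi(V)=\gamma\dim V$ and $\psi(W)=\delta\dim W$, and we must prove that
\[
\gamma\,a(E)+\delta\,b(E')\le\tau\mu+O(1).
\]
If $\tau=0$, all terms vanish. If $\tau>0$, then $\gamma,\delta>0$, and the
hypothesis with $V=E$, and then with $W=E'$, shows that the form is
nondegenerate. Hence $\dim E=\dim E'=:r$ and $\gamma=\delta=\tau/r$, and the
claim is \eqref{E:slope2} for $(E,E')$ multiplied by $\tau/r$.
\end{proof}

By \eqref{E:hyp2} and Lemmas~\ref{L:super} and~\ref{L:slope2}, we may apply
Lemma~\ref{L:induction2} with $E=E'=\R^n$, $K_j'=K_j$ and $\tau=\sigma$. The
result is \eqref{E:entropy}, which proves Theorem~\ref{T:sharp}.

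\end{document}
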